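\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\I}{{\rm i}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BL}{{\mathbb L}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Id}{{\bf 1}}
\newcommand{\LT}{{\mathbb L}^{\rm dTac}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rem}{\medskip\noindent\underline{\it Remark:}\ }

\title{Lozenge tilings of hexagons with cuts and the discrete tacnode kernel:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Adler, Johansson and van Moerbeke showed that lozenge tilings of a large hexagon
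with two opposite cuts are described, near the strip between the cuts, by the
discrete tacnode kernel. We give a short proof of their theorem. Near the strip,
the inverse Kasteleyn matrix is determined by a linear system whose size does not
grow with the polygon. The only asymptotic input is the convergence of one
log-concave weight to a Gaussian. The proof also covers cuts of unequal sizes and
a wider range of parameters.
\end{abstract}

\section{Introduction and main results}

Since Kasteleyn \cite{Kast} and Kenyon \cite{Ken}, local questions about random
lozenge tilings have been questions about the inverse of an adjacency matrix. Its
scaling limits include several laws of random matrix theory. For instance, where
the liquid region touches a side of the domain, the tiles behave like the
eigenvalues of the minors of a GUE-matrix \cite{JN,OR}.

Non-convex domains lead to further limits. Petrov \cite{Pet} treated polygons with
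cuts along one side, and two coupled GUE-minor processes were found in overlapping
Aztec diamonds \cite{ACJvM}. For a hexagon with cuts along two opposite sides,
Adler, Johansson and van Moerbeke \cite{AJvM2} discovered the {\em discrete tacnode
kernel}. It has since appeared for skew-Aztec rectangles \cite{AJvM3} and has been
studied in \cite{AvM1,AvM3}; see the survey \cite{AvM2}.

The proof in \cite{AJvM2} is the only one known to us. It starts from a multiple
contour integral for the kernel of the red tiles, derived in the long paper
\cite{AJvM1}. This integral is shown to invert the Kasteleyn matrix, is rearranged
into six multiple integrals, and is analyzed by steepest descent. The proof below
needs none of these steps. It works directly on the oblique lines carrying the blue
tiles, and it quotes only Theorem \ref{Th:Kenyon} and Andr\'eief's identity.

\medskip
\noindent{\bf The two-cut model.} We use the coordinates of \cite{AJvM2}: $m$ is
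vertical, $x$ is horizontal, and
\[
\eta=m+x+\tfrac12,\qquad \xi=m-x-\tfrac12 .
\]
Given integers $c,d,d',m_1,m_2>0$ and $r,\rho\ge0$, set
\[
b=d+r,\qquad N=b+c,\qquad n_1=m_1+\rho-r,\qquad n_2=m_2-\rho+r .
\]
The polygon $\PP$ (Fig.~1) is the hexagon
\[
0\le m\le N,\qquad -d\le\eta\le m_1+m_2+d'+r,\qquad
-d-c-\tfrac12\le x\le m_1+m_2-\tfrac12 ,
\]
with two triangles of sizes $d$ and $d'$ removed:
\[
\begin{aligned}
\mbox{the lower cut }&\{m\ge0,\ \eta\le m_1,\ x\ge m_1-d-\tfrac12\},\\
\mbox{the upper cut }&\{m\le N,\ \eta\ge m_1+\rho,\ x\le m_1+\rho-N+d'-\tfrac12\}.
\end{aligned}
\]
The oblique sides of the cuts bound the {\bf strip} $m_1\le\eta\le m_1+\rho$.

\begin{center}
\begin{tikzpicture}[scale=0.38]
\fill[gray!20] (-3,0)--(4,0)--(4,2)--(-4,10)--(-9,10)--(-9,6)--cycle;
\fill[gray!20] (9,0)--(14,0)--(14,4)--(8,10)--(1,10)--(1,8)--cycle;
\draw[thick] (-3,0)--(4,0)--(4,3)--(7,0)--(14,0)--(14,4)--(8,10)--(1,10)
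 --(1,7)--(-2,10)--(-9,10)--(-9,6)--cycle;
\draw[dashed] (4,3)--(-3,10); \draw[dashed] (8,0)--(1,7);
\node at (0.5,-0.8) {$m_1$}; \node at (5.5,-0.8) {$d$};
\node at (10.5,-0.8) {$m_2$}; \node at (-5.5,10.8) {$n_1$};
\node at (-0.5,10.8) {$d'$}; \node at (4.5,10.8) {$n_2$};
\node at (-9.8,8) {$b$}; \node at (-7.4,2.4) {$c\sqrt2$};
\node at (-3,5) {$\PP_1$}; \node at (8,5) {$\PP_2$};
\end{tikzpicture}

{\small Fig.~1. The polygon $\PP$, the strip (dashed), and the parts
$\PP_1,\PP_2$ used in Section 2.}
\end{center}

\noindent{\bf The $\BL$-process.} The lines $m\in\BZ$, $x\in\BZ+\frac12$ and
$\eta\in\BZ$ cut the plane into unit triangles. The segment $j\le m\le j+1$ of the
oblique line $\eta\in\BZ$ has a black triangle $\bullet(\eta,j)$ on its left and a
white triangle $\circ(\eta,j)$ on its right. The neighbors of $\circ(\eta,j)$ are
\begin{equation}\label{nbrs}
\bullet(\eta,j),\qquad \bullet(\eta+1,j),\qquad \bullet(\eta+1,j+1),
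\end{equation}
and they form with it a blue, a green and a red tile respectively. A blue tile
carries a dot at its center $(\eta,\xi)$, where $j=\frac12(\eta+\xi-1)$. We tile
$\PP$ uniformly at random.\footnote{Tilings exist for large $d$ under the scaling
(\ref{geom}). Red and green tiles form disjoint paths, whose steps increase $\eta$
by $1$ and $j$ by $0$ or $1$. Let the $c$ paths leaving the lower left side rise
for $b$ steps and then stay level up to $\eta=m_1+\rho$, where the top $d'$ of them
end. Let the $d$ paths leaving the lower cut stay level up to the same line. From
there, let each remaining path rise to the height of its endpoint on the upper
right side, and then stay level.} Let $K(\circ,\bullet)$ be the adjacency matrix of
the triangles of $\PP$.

\begin{theorem}[Kasteleyn \cite{Kast}, Kenyon \cite{Ken}]\label{Th:Kenyon}
For a simply connected region that can be tiled, $K$ is invertible, and distinct
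tiles $(\circ_i,\bullet_i)$ all occur with probability
$\det[K^{-1}(\bullet_i,\circ_l)]_{i,l}$.
\end{theorem}

So the blue dots form a determinantal process with kernel
\begin{equation}\label{Ldef}
\BL(\eta_1,\xi_1;\eta_2,\xi_2):=(-1)^{\eta_1-\eta_2}
K^{-1}\bigl(\bullet(\eta_1,j_1),\circ(\eta_2,j_2)\bigr).
\end{equation}
This is exactly the $\BL$-kernel of \cite{AJvM2}, signs included; it is defined by
this formula at the end of Section 4 there. Its expression through the contour
integral of \cite{AJvM1} is neither used nor reproved here.

\medskip
\noindent{\bf The discrete tacnode kernel.} Let $\Gamma_0$ be a counterclockwise
circle about $0$, and let $L_{0+}$ be an upward vertical line to its right. For
$\beta\in\BR$, put
\[
d\mu(W)=\frac{e^{2W^2+\beta W}}{W^\rho}\frac{dW}{2\pi\I}\quad\mbox{on }L_{0+},
\qquad \BH^n(z)=\frac{z^{n-1}}{(n-1)!}\Id_{z\ge0}\Id_{n\ge1}.
\]
With $\Delta_n(W)=\prod_{\alpha<\alpha'}(W_{\alpha'}-W_\alpha)$, define
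\[
\begin{aligned}
\Theta_r(V,Z)&=\int\Delta_r^2(W)\prod_{\alpha=1}^r
 \frac{Z-W_\alpha}{V-W_\alpha}\,d\mu(W_\alpha),\\
\Theta^\pm_{r\mp1}(V,Z)&=\int\Delta_{r\mp1}^2(W)\prod_{\alpha=1}^{r\mp1}
 \bigl((Z-W_\alpha)(V-W_\alpha)\bigr)^{\pm1}d\mu(W_\alpha).
\end{aligned}
\]
For $(\tau_i,\theta_i)\in\BZ\times\BR$, the kernel
$\LT(\tau_1,\theta_1;\tau_2,\theta_2)$ is the sum of
$\LT_0=-\BH^{\tau_1-\tau_2}(\theta_2-\theta_1)$ and the four terms
\begin{equation}\label{dTac}
\begin{aligned}
\LT_1&=\oint_{\Gamma_0}\frac{dV}{(2\pi\I)^2}\int_{L_{0+}}\frac{dZ}{Z-V}\,
 \frac{V^{\rho-\tau_1}}{Z^{\rho-\tau_2}}\,
 \frac{e^{-V^2-\theta_1V}}{e^{-Z^2-\theta_2Z}}\,
 \frac{\Theta_r(V,Z)}{\Theta_r(0,0)},\\
\LT_2&=\oint_{\Gamma_0}\frac{dV}{(2\pi\I)^2}\int_{L_{0+}}\frac{dZ}{Z-V}\,
 \frac{V^{\tau_2}}{Z^{\tau_1}}\,
 \frac{e^{-V^2+(\theta_2-\beta)V}}{e^{-Z^2+(\theta_1-\beta)Z}}\,
 \frac{\Theta_r(V,Z)}{\Theta_r(0,0)},\\
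\LT_3&=r\int_{L_{0+}}\frac{dV}{(2\pi\I)^2}\int_{L_{0+}}dZ\,
 \frac{V^{-\tau_1}}{Z^{\rho-\tau_2}}\,
 \frac{e^{V^2-(\theta_1-\beta)V}}{e^{-Z^2-\theta_2Z}}\,
 \frac{\Theta^+_{r-1}(V,Z)}{\Theta_r(0,0)},\\
\LT_4&=-\frac1{r+1}\oint_{\Gamma_0}\frac{dV}{(2\pi\I)^2}\oint_{\Gamma_0}dZ\,
 \frac{V^{\rho-\tau_1}}{Z^{-\tau_2}}\,
 \frac{e^{-V^2-\theta_1V}}{e^{Z^2-(\theta_2-\beta)Z}}\,
 \frac{\Theta^-_{r+1}(V,Z)}{\Theta_r(0,0)}.
\end{aligned}
\end{equation}
For $r=0$ one has $\Theta_0=1$ and $\LT_3=0$. The main result is Theorem 1.2 of
\cite{AJvM2}, in a slightly stronger form.

\begin{theorem}[Two equal cuts]\label{Th:main}
Fix $r,\rho\ge0$, $\gamma>1$ and $\bar\beta_1,\bar\beta_2\in\BR$, and set
$a=2\sqrt{\gamma/(\gamma-1)}$. Let $d'=d\to\infty$, with
\begin{equation}\label{geom}
c=\gamma d+O(1),\qquad
m_i=\tfrac{\gamma+1}{\gamma-1}\bigl(d+\tfrac a2\bar\beta_i\sqrt d\bigr)+O(1).
\end{equation}
Put $t=\frac{\gamma+1}{2a}\sqrt d$, and write the possible positions of blue dots
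as
\begin{equation}\label{coord}
(\eta_i,\xi_i)=(m_1,N-m_1-1)+\bigl(\tau_i,\,2t(\theta_i+\bar\beta_2)\bigr).
\end{equation}
Then $\Theta_r(0,0)\ne0$, and for all fixed $\tau_1,\tau_2\in\BZ$, uniformly for
bounded $\theta_1,\theta_2$,
\begin{equation}\label{limit}
(-1)^{\frac12(\eta_1+\xi_1-\eta_2-\xi_2)}\,t^{\eta_2-\eta_1+1}\,
\BL(\eta_1,\xi_1;\eta_2,\xi_2)=\LT(\tau_1,\theta_1;\tau_2,\theta_2)+o(1),
\end{equation}
with parameter
\begin{equation}\label{beta}
\beta=-\bar\beta_1-\bar\beta_2=\lim_{d\to\infty}
\bigl(2d(d+c)+(m_1+m_2)(d-c)\bigr)\tfrac{\sqrt{d^{-1}-c^{-1}}}{d+c}.
\end{equation}
The substitution
$(\tau_1,\theta_1;\tau_2,\theta_2)\mapsto
(\rho-\tau_2,\beta-\theta_2;\rho-\tau_1,\beta-\theta_1)$
exchanges $\LT_1$ and $\LT_2$ and fixes the other three terms, hence also $\LT$.
The terms $\LT_1,\LT_4$ vanish unless $\tau_1>\rho$, and $\LT_2,\LT_4$ vanish
unless $\tau_2<0$.
\end{theorem}

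\rem In \cite{AJvM2}, one factor $t$ in (\ref{limit}) is written as
$\frac12\Delta\xi_2/d\theta_2$, and the $O(1)$-terms in $m_i$ are constants. That
paper also assumes that $\gamma<3$, that $\bar\beta_1<0$ and that $N$ is even.
These three conditions are not needed here.

\medskip
The extension to unequal cuts, stated as Theorem 1.3 in \cite{AJvM2}, is proved at
the same time.

\begin{theorem}\label{Th:unequal}
Theorem \ref{Th:main} remains true when $d'=d+O(1)$.
\end{theorem}

\noindent{\bf The method and its sources.} A column of $K^{-1}$ satisfies a first
order difference equation from one oblique line to the next. Each of the two large
parts of $\PP$ beside the strip imposes one boundary condition on it, involving a
polynomial of bounded degree times an explicit weight. This gives a linear system
of fixed size (Section 2). Its limit is block triangular (Section 3), and the
solution produces the four terms (\ref{dTac}) (Section 4).

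Several ingredients are known. The system has the shape of the Eynard--Mehta
formula \cite{EM,BR}, with polynomials playing the role of virtual particles. The
weight is of the Hahn type familiar from the ordinary hexagon \cite{CLP,Jo}, where
the GUE-minor limit goes back to \cite{JN}. Lemma \ref{Lem:Theta} is a case of
standard formulas for averages of characteristic polynomials \cite{BDS,BS}. Adler
and van Moerbeke expanded the limiting kernel in the functions (\ref{psichi}) for
$\tau_1,\tau_2\ge\rho$ \cite{AvM1}. For $\rho=\beta=0$ they gave a decomposition of
it similar to (\ref{rank}) \cite{AvM3}. Both results start from formula
(\ref{dTac}). What we add is the reduction of the tiling problem itself to a system
of fixed size, which makes the limit elementary.

\section{Reducing the $\BL$-kernel to a linear system of fixed size}

From now on $d'=d+O(1)$ and $d$ is large. We label oblique lines by
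$\tau=\eta-m_1$ and triangles by $(\tau,j)$. Fix an integer
$T>\max(|\tau_1|,|\tau_2|)$ and set $R=\rho+T$. For $-T\le\tau\le R$, the black and
white triangles of $\PP$ on the line $\tau$ have $j\in{\cal B}_\tau$ and
$j\in{\cal W}_\tau$ respectively, where
\begin{equation}\label{ranges}
\begin{aligned}
{\cal B}_\tau&=\begin{cases}[d+\tau,N),&\tau\le0,\\ [0,N),&0<\tau\le\rho,\\
 [0,N-d'+\tau-\rho),&\tau>\rho,\end{cases}\\
{\cal W}_\tau&=\begin{cases}[d+\tau,N),&\tau<0,\\ [0,N),&0\le\tau<\rho,\\
 [0,N-d'+\tau-\rho),&\tau\ge\rho.\end{cases}
\end{aligned}
\end{equation}

\noindent{\bf The difference equation.} For functions on $\BZ$, put
$\la F,G\ra=t^{-1}\sum_jF(j)G(j)$ and
\[
\begin{aligned}
DF(j)&=t\bigl(F(j)-F(j+1)\bigr),& SF(j)&=t^{-1}\textstyle\sum_{i\ge j}F(i),\\
D^*F(j)&=t\bigl(F(j)-F(j-1)\bigr),& S^*F(j)&=t^{-1}\textstyle\sum_{i\le j}F(i).
\end{aligned}
\]
The stars denote adjoints, and $S$ inverts $D$ on functions vanishing for
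$j\ge N$. Fix the white triangle $\circ(\tau_2,j_2)$ of $\PP$, let
$\delta(j)=t\Id_{j=j_2}$, and define
\[
f_\tau(j)=(-1)^{\tau+j-\tau_2-j_2}\,t^{1+\tau_2-\tau}\,
K^{-1}\bigl(\bullet(\tau,j),\circ(\tau_2,j_2)\bigr),
\]
with $f_\tau(j)=0$ if $\bullet(\tau,j)$ is not in $\PP$. By (\ref{Ldef}), {\em the
left hand side of (\ref{limit}) equals $f_{\tau_1}(j_1)$}. By (\ref{nbrs}), the
identity $KK^{-1}=I$ reads
\begin{equation}\label{diffeq}
f_\tau(j)-Df_{\tau+1}(j)=\Id_{\tau=\tau_2}\,\delta(j)
\qquad\mbox{for every $\circ(\tau,j)$ in $\PP$.}
\end{equation}

\noindent{\bf The two outer parts.} Let $\PP_1$ be the part of $\PP$ to the left of
the line $-T$, and $\PP_2$ the part to the right of the line $R$. Define, up to
positive constant factors chosen later,
\begin{equation}\label{weight}
w_1(j)=\Id_{0\le j<N}\prod_{i=0}^{d-T-1}(j-i)\prod_{i=0}^{m_1-r-T-1}(N+i-j).
\end{equation}
Let $w_2(j)$ be the same expression with $(d,m_1,j)$ replaced by
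$(d',n_2,N-1-j)$. The supports of $w_1$ and $w_2$ are ${\cal B}_{-T}$ and
${\cal W}_R={\cal B}_R$.

\begin{lemma}\label{Lem:outer}
{\rm(i)} Consider the functions $F$ on the black triangles of $\PP_1$, extended by
zero, such that $F_\tau(j)=DF_{\tau+1}(j)$ for every $\circ(\tau,j)$ in $\PP_1$.
Their restrictions $F_{-T}$ are exactly the functions $pw_1$, with $p$ a polynomial
of degree $<r+T$.

{\rm(ii)} Consider the functions $G$ on the white triangles of $\PP_2$, extended by
zero, such that $G_\tau(j)=D^*G_{\tau-1}(j)$ for every $\bullet(\tau,j)$ in
$\PP_2$. Their restrictions $G_R$ are exactly the functions $pw_2$, with
$\deg p<r+T$.
\end{lemma}

\begin{proof}
Complete $\PP_1$ to the trapezoid
$\{m\ge0,\ x\ge-d-c-\frac12,\ -d\le\eta\le m_1-T\}$ by adding two triangles, one
inside the lower cut and one above $m=N$. Put $n=m_1+d-T$. On the line $\eta=k-d$,
for $0\le k\le n$, the unit triangles of the trapezoid have $0\le j<c+k$. The first
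line carries only white ones and the last line only black ones.

On the trapezoid, the equation $F_\tau=DF_{\tau+1}$ determines $F$ from the values
of $F_{-T}$ on $[0,c+n)$. The only constraint comes from the first line, and it is
$D^nF_{-T}=0$ on $[0,c)$. So solutions on the trapezoid correspond to polynomials
$F_{-T}$ of degree $<n$.

A white triangle inside one of the two added triangles has all three of its
neighbors there. Hence solutions on $\PP_1$ are the same as solutions on the
trapezoid that vanish in the added triangles. Applying the equation from right to
left, we see that $F$ vanishes in them as soon as $F_{-T}$ vanishes on their
oblique sides, $0\le j<d-T$ and $N\le j<c+n$. These $n-(r+T)$ points are the roots
of the product in (\ref{weight}), which proves (i).

A half-turn maps $\PP$ to a polygon of the same kind, with the same $N,r,\rho$ and
with $(d',n_2)$ in place of $(d,m_1)$. It acts by
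$(\tau,j)\mapsto(\rho-\tau,N-1-j)$, and it exchanges the two colors as well as $D$
and $D^*$. So (ii) follows from (i).
\end{proof}

\begin{proposition}\label{Prop:system}
There are polynomials $p,q$, with $\deg p<r+T$ and $\deg q<T$, such that for
$-T\le\tau\le R$,
\begin{equation}\label{repr}
f_\tau=-\Id_{\tau>\tau_2}S^{\tau-\tau_2}\delta+S^{\tau+T}(pw_1)+D^{R-\tau}q
\qquad\mbox{on }{\cal B}_\tau .
\end{equation}
For all polynomials $P,Q$ with $\deg P<r+T$ and $\deg Q<T$, they satisfy
\begin{align}
\la pw_1,Q\ra&=\bigl((D^*)^{\tau_2+T}Q\bigr)(j_2),\label{left}\\
\la S^{R+T}(pw_1)+q,\,Pw_2\ra&=\bigl((S^*)^{R-\tau_2}(Pw_2)\bigr)(j_2).\label{right}
\end{align}
\end{proposition}

\begin{proof}
The triangle $\circ(\tau_2,j_2)$ lies in neither $\PP_1$ nor $\PP_2$. So Lemma
\ref{Lem:outer}(i) gives $f_{-T}=pw_1$. By (\ref{ranges}), equation (\ref{diffeq})
holds for all $j\ge0$ when $0\le\tau<\rho$. It holds for all $j\in\BZ$ when
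$-T\le\tau<0$. Indeed, at the additional points every term is zero.

{\em Proof of (\ref{repr}).} Set
\[
e_\tau=f_\tau+\Id_{\tau>\tau_2}S^{\tau-\tau_2}\delta-S^{\tau+T}(pw_1).
\]
Then $e_{-T}=0$, each $e_\tau$ vanishes for $j\ge N$, and $e_\tau=De_{\tau+1}$
wherever (\ref{diffeq}) holds. By induction on $\tau$, we get $e_\tau(j)=0$ for
$j\ge0$ and $\tau\le\rho$. For $\rho\le\tau\le R$, downward induction gives
$e_\tau=D^{R-\tau}e_R$ on ${\cal W}_\tau$. In particular $D^Te_R=0$ on
${\cal W}_\rho$, so $e_R$ agrees on ${\cal W}_R$ with a polynomial $q$ of degree
$<T$. Thus $e_\tau=D^{R-\tau}q$ on ${\cal B}_\tau$ for every $\tau$, both sides
being zero when $\tau\le\rho$.

{\em Proof of (\ref{left}).} Iterating (\ref{diffeq}) gives an identity between
finitely supported functions on $\BZ$,
\[
pw_1=D^Tf_0+\Id_{\tau_2<0}\,D^{\tau_2+T}\delta .
\]
Pair it with $Q$ and use $(D^*)^TQ=0$. If $\tau_2\ge0$, both sides of (\ref{left})
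are zero.

{\em Proof of (\ref{right}).} Take $G$ as in Lemma \ref{Lem:outer}(ii), with
$G_R=Pw_2$. By (\ref{diffeq}),
\[
0=\sum_{\tau\ge R}\la f_\tau-Df_{\tau+1},G_\tau\ra
=\la f_R,G_R\ra+\sum_{\tau>R}\la f_\tau,G_\tau-D^*G_{\tau-1}\ra=\la f_R,Pw_2\ra .
\]
Now substitute (\ref{repr}) with $\tau=R$.
\end{proof}

Relations (\ref{left}) and (\ref{right}) are $r+2T$ linear equations for the $r+2T$
coefficients of $p$ and $q$. It remains to let $d\to\infty$ in them.

\section{Scaling and asymptotics of the linear system}

Put $s=s(j)=(j-\frac N2)/t-\bar\beta_2$. The scaling (\ref{coord}) says that
\begin{equation}\label{j}
j_i=\tfrac12(N+\tau_i)-1+t(\theta_i+\bar\beta_2),\qquad\mbox{so}\qquad
s(j_i)=\theta_i+O(1/t).
\end{equation}
For functions $F_d$ on $\BZ$ and a continuous function $F$ on $\BR$, write
$F_d\rightsquigarrow F$ if $F_d(j)-F(s(j))\to0$ uniformly for bounded $s(j)$.
Constants $C$ do not depend on $d$, and $\beta=-\bar\beta_1-\bar\beta_2$.

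\begin{lemma}\label{Lem:Gauss}
With suitable normalizations, $0\le w_1,w_2\le Ce^{-|s|}$ on $\BZ$, and
\[
w_1\rightsquigarrow e^{-(\theta-\beta)^2/4},\qquad
w_2\rightsquigarrow e^{-\theta^2/4}.
\]
\end{lemma}

\begin{proof}
On the support of $w_1$, the ratio
\[
\frac{w_1(j+1)}{w_1(j)}=\frac{j+1}{j+1-d+T}\cdot\frac{N-1-j}{N-1-j+m_1-r-T}
\]
is decreasing in $j$. With $h=\frac{\gamma+1}2d$ and
$\kappa=\frac{\gamma+1}{\gamma-1}$, the scaling (\ref{geom}) gives $N=2h+O(1)$ and
\[
h-d=h/\kappa,\qquad h+m_1=\kappa h+(\kappa^2-1)\bar\beta_1t+O(1),\qquad
h=2(\kappa-\kappa^{-1})t^2 .
\]
So for $j=\frac N2+ut$ with $u$ bounded, the ratio equals
\[
\frac{(h+ut)(h-ut)\,\bigl(1+O(t^{-2})\bigr)}
{(h/\kappa+ut)\bigl(\kappa h+(\kappa^2-1)\bar\beta_1t-ut\bigr)}
=1-\frac{u+\bar\beta_1}{2t}+O(t^{-2}).
\]
Here $u+\bar\beta_1=s-\beta$. Normalize $w_1$ to be $1$ at a point where $s$ is
closest to $\beta$. Summing $O(t)$ logarithms of ratios gives the limit. By
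monotonicity, for large $d$ the ratio is $\le e^{-1/t}$ whenever $s\ge\beta+3$, and
$\ge e^{1/t}$ whenever $s\le\beta-3$. This gives the bound.

For $w_2$, replace $(d,m_1,j)$ by $(d',n_2,N-1-j)$. This turns $u+\bar\beta_1$ into
$-u+\bar\beta_2+O(1/t)=-s+O(1/t)$.
\end{proof}

\noindent{\bf Choosing bases.} For $i,\tau\in\BZ$ define
\begin{equation}\label{psichi}
\begin{aligned}
\psi_i(\tau,\theta)&=\int_{L_{0+}}\frac{dZ}{2\pi\I}\,Z^{i+\tau-\rho}e^{Z^2+\theta Z},\\
\chi_i(\tau,\theta)&=\oint_{\Gamma_0}\frac{dV}{2\pi\I}\,
V^{-i-1+\rho-\tau}e^{-V^2-\theta V},
\end{aligned}
\end{equation}
and let a tilde denote the reflection
$\wt F(\tau,\theta)=F(\rho-\tau,\beta-\theta)$. The function $\chi_i(\tau,\cdot)$
is a polynomial of degree exactly $i+\tau-\rho$, and is zero if this number is
negative. Clearly
\begin{equation}\label{shift}
\psi_i(\tau,\theta)=\int_{-\infty}^\theta\psi_i(\tau+1,\theta')\,d\theta',\qquad
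\chi_i(\tau,\theta)=-\partial_\theta\chi_i(\tau+1,\theta).
\end{equation}
For $i\ge-T$ we have
\begin{equation}\label{Herm}
\psi_i(R,\theta)=\tfrac1{2\sqrt\pi}\,\partial_\theta^{\,i+T}e^{-\theta^2/4}
=:P_i(\theta)e^{-\theta^2/4},\qquad \deg P_i=i+T .
\end{equation}
Let $I_-=\{-T,\dots,-1\}$, $I_+=\{0,\dots,r-1\}$ and $I=I_-\cup I_+$. In
Proposition \ref{Prop:system} we can therefore expand
\[
p=\sum_{i\in I}p_i\,P_i(\beta-s),\qquad q=\sum_{i\in I_-}q_i\,\chi_i(R,s).
\]
As test polynomials we take $P=P_l(s)$ for $l\in I$, and $Q=\wt\chi_l(-T,s)$ for
$l\in I_-$.

\medskip
\noindent{\bf Passing to the limit.} Suppose $F_d\rightsquigarrow F$ and
$|F_d|\le Ce^{-s/2}$ on $\BZ$. Then $SF_d$ is a Riemann sum of mesh $1/t$ with a
uniformly small tail. So $SF_d\rightsquigarrow\int_\theta^\infty F$, and $SF_d$
obeys a bound of the same form. The same holds for $S^*$, with $e^{s/2}$ and
$\int_{-\infty}^\theta$. On polynomials in $s$, the difference quotients $D$ and
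$D^*$ converge to $-\partial$ and $\partial$. Hence Lemma \ref{Lem:Gauss},
(\ref{shift}) and (\ref{Herm}) give, for $-T\le\tau\le R$,
\begin{equation}\label{four}
\begin{aligned}
S^{\tau+T}\bigl(P_i(\beta-s)w_1\bigr)&\rightsquigarrow\wt\psi_i(\tau,\cdot),&
D^{R-\tau}\chi_i(R,s)&\rightsquigarrow\chi_i(\tau,\cdot),\\
(S^*)^{R-\tau}\bigl(P_l(s)w_2\bigr)&\rightsquigarrow\psi_l(\tau,\cdot),&
(D^*)^{\tau+T}\wt\chi_l(-T,s)&\rightsquigarrow\wt\chi_l(\tau,\cdot).
\end{aligned}
\end{equation}

The coefficients of $p_i$ and $q_i$ in (\ref{left}) and (\ref{right}) are Riemann
sums of functions bounded by $Ce^{-|s|/4}$, so they converge to the corresponding
integrals. By (\ref{Herm}),
\[
\int_\BR e^{-V\theta}\psi_l(R,\theta)\,d\theta=V^{l+T}e^{V^2}
\qquad\mbox{for all complex $V$}.
\]
Inserting the contour integrals for $\wt\psi_i$ and $\chi_i$, we obtain
\begin{equation}\label{pair}
\begin{aligned}
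\int_\BR\wt\psi_i(R,\theta)\psi_l(R,\theta)\,d\theta&=\int W^{i+l}d\mu(W)=:\mu_{i+l},\\
\int_\BR\chi_i(R,\theta)\psi_l(R,\theta)\,d\theta
&=\int_\BR\wt\chi_i(-T,\theta)\wt\psi_l(-T,\theta)\,d\theta=\Id_{i=l}.
\end{aligned}
\end{equation}

Split the symmetric matrix $(\mu_{i+l})_{i,l\in I}$ into blocks $M_{--}$, $M_{-+}$,
$M_{+-}$ and $M:=M_{++}$. Write ${\bf p}_\pm,\psi_\pm,\wt\psi_\pm$ for vectors
indexed by $I_\pm$, and ${\bf q},\chi,\wt\chi$ for vectors indexed by $I_-$. From
now on,
\begin{center}
$\wt\psi_\pm$ and $\chi$ are rows evaluated at $(\tau_1,\theta_1)$,\\
$\psi_\pm$ and $\wt\chi$ are columns evaluated at $(\tau_2,\theta_2)$.
\end{center}
By (\ref{four}) and (\ref{pair}), the limit of the system (\ref{left}),
(\ref{right}) is
\begin{equation}\label{limsys}
\begin{aligned}
{\bf p}_-&=\wt\chi,\\
M_{+-}{\bf p}_-+M{\bf p}_+&=\psi_+,\\
M_{--}{\bf p}_-+M_{-+}{\bf p}_++{\bf q}&=\psi_- .
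\end{aligned}
\end{equation}
It is block triangular, with diagonal blocks the identity, $M$ and the identity.

\begin{lemma}\label{Lem:det}
The matrix $M=(\mu_{i+l})_{0\le i,l<r}$ is invertible.
\end{lemma}

\begin{proof}
The $\mu_n$ are real. If $M$ is singular, there is a real polynomial $A\ne0$ of
degree $<r$ with $\int W^lA(W)\,d\mu(W)=0$ for $0\le l<r$. This says that the real
function
\[
U(y)=\int_{L_{0+}}\frac{dW}{2\pi\I}\,A(W)W^{-\rho}e^{2W^2+yW}
\]
has a zero of order at least $r$ at $y=\beta$. Since $\operatorname{Re}W>0$, both
$U$ and all its derivatives tend to $0$ as $y\to-\infty$. By Rolle's theorem, every
derivative of $U$ therefore has at least $r$ real zeros, counted with multiplicity.
But $U^{(\rho)}=A(\partial_y)e^{-y^2/8}/\sqrt{8\pi}$ is a Gaussian times a nonzero
polynomial of degree $<r$, a contradiction.
\end{proof}

\begin{proposition}\label{Prop:limit}
Uniformly for bounded $\theta_1,\theta_2$, up to an error $o(1)$,
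$f_{\tau_1}(j_1)$ equals
\begin{equation}\label{rank}
\begin{aligned}
&-\BH^{\tau_1-\tau_2}(\theta_2-\theta_1)+\chi\psi_-+\wt\psi_-\wt\chi
-\chi M_{--}\wt\chi\\
&\qquad+(\wt\psi_+-\chi M_{-+})\,M^{-1}\,(\psi_+-M_{+-}\wt\chi).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The matrix of the system (\ref{left}), (\ref{right}) does not depend on $j_2$, and
by Lemma \ref{Lem:det} it converges to an invertible matrix. The right hand sides
converge uniformly for bounded $\theta_2$. So the coefficients of $p$ and $q$
differ by $o(1)$ from the solution of (\ref{limsys}), which is
\[
{\bf p}_-=\wt\chi,\qquad {\bf p}_+=M^{-1}(\psi_+-M_{+-}\wt\chi),\qquad
{\bf q}=\psi_--M_{--}\wt\chi-M_{-+}{\bf p}_+ .
\]
By (\ref{four}), the last two terms of (\ref{repr}) at $(\tau_1,j_1)$ add up to
\[
\wt\psi_-{\bf p}_-+\wt\psi_+{\bf p}_++\chi\,{\bf q}+o(1).
\]
This accounts for all of (\ref{rank}) except the first term.

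If $n=\tau_1-\tau_2\ge1$, then $j_2-j_1=t(\theta_2-\theta_1)-\frac n2$ by
(\ref{j}), and
\[
S^n\delta(j_1)=t^{1-n}\binom{j_2-j_1+n-1}{n-1}\Id_{j_2\ge j_1}
=\BH^n(\theta_2-\theta_1)+O(1/t).
\]
This includes the discontinuous case $n=1$, because there the integer $j_2-j_1$ is
nonnegative exactly when $\theta_2\ge\theta_1$.
\end{proof}

\section{Identifying the limit with the discrete tacnode kernel}

It remains to check that (\ref{rank}) equals $\LT$. We use Andr\'eief's identity
\[
\int\det[a_i(W_\alpha)]\,\det[b_l(W_\alpha)]\prod_{\alpha=1}^nd\mu(W_\alpha)
=n!\,\det\Bigl[\int a_ib_l\,d\mu\Bigr],
\]
in which all three determinants have size $n$. It gives
$\Theta_r(0,0)=r!\det M$, which is nonzero by Lemma \ref{Lem:det}. Introduce the
column vectors
\[
v(Z)=(Z^l)_{l\in I_+},\qquad
y(V)=\Bigl(\int\frac{W^l\,d\mu(W)}{V-W}\Bigr)_{l\in I_+}.
\]

\begin{lemma}\label{Lem:Theta}
For $V,Z$ on the contours of (\ref{dTac}),
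\begin{align}
\frac{\Theta_r(V,Z)}{(Z-V)\Theta_r(0,0)}&=\frac1{Z-V}+y(V)^{\top}M^{-1}v(Z),
\label{T0}\\
\frac{r\,\Theta^+_{r-1}(V,Z)}{\Theta_r(0,0)}&=v(V)^{\top}M^{-1}v(Z),\label{T+}\\
\frac{\Theta^-_{r+1}(V,Z)}{(r+1)\Theta_r(0,0)}
&=\int\frac{d\mu(W)}{(V-W)(Z-W)}-y(V)^{\top}M^{-1}y(Z).\label{T-}
\end{align}
\end{lemma}

\begin{proof}
Let $E_V(W_1,\dots,W_{r+1})$ be the determinant whose $\alpha$-th column is
$\bigl(1,W_\alpha,\dots,W_\alpha^{r-1},(V-W_\alpha)^{-1}\bigr)^\top$. Multiplying
that column by $V-W_\alpha$ and reducing rows gives
$E_V=\Delta_{r+1}(W)/\prod_\alpha(V-W_\alpha)$.

The integrand of $\Theta_r(V,Z)/(V-Z)$ is thus $E_V(W_1,\dots,W_r,Z)\Delta_r(W)$.
Expand $E_V$ along its last column and apply Andr\'eief's identity to each term.
The integrand of $\Theta^-_{r+1}$ is $E_VE_Z$, to which the identity applies
directly. We get
\[
\begin{aligned}
\frac{\Theta_r(V,Z)}{V-Z}&=r!\,\det\begin{pmatrix}M&v(Z)\\
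 y(V)^\top&\frac1{V-Z}\end{pmatrix},\\
\Theta^-_{r+1}(V,Z)&=(r+1)!\,\det\begin{pmatrix}M&y(Z)\\
 y(V)^\top&\int\frac{d\mu(W)}{(V-W)(Z-W)}\end{pmatrix}.
\end{aligned}
\]
Taking Schur complements gives (\ref{T0}) and (\ref{T-}).

For $r\ge1$, the integrand of $\Theta^+_{r-1}$ is
$\Delta_r(W_1,\dots,W_{r-1},V)\,\Delta_r(W_1,\dots,W_{r-1},Z)$. Expand both factors
along their last columns. By Andr\'eief's identity, the coefficient of $V^iZ^l$ in
$\Theta^+_{r-1}$ is $(r-1)!$ times the $(i,l)$-cofactor of $M$. This is (\ref{T+}).
For $r=0$ both sides of (\ref{T+}) are zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Th:main} and \ref{Th:unequal}]
Insert Lemma \ref{Lem:Theta} in (\ref{dTac}). Whenever $V\in\Gamma_0$ and
$W\in L_{0+}$, use the uniformly convergent expansion
\[
\frac1{W-V}=\sum_{i<0}V^{-i-1}W^i .
\]
It applies to $1/(Z-V)$ in (\ref{T0}), and it gives
\[
y_l(V)=-\sum_{i<0}V^{-i-1}\mu_{i+l},\qquad
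\int\frac{d\mu(W)}{(V-W)(Z-W)}=\sum_{i,l<0}V^{-i-1}Z^{-l-1}\mu_{i+l}.
\]
Each double integral now splits into products of the functions (\ref{psichi}) and
their reflections. Indices $i<-T$ contribute nothing, since $\chi_i(\tau_1,\cdot)$
and $\wt\chi_i(\tau_2,\cdot)$ then vanish. The result is
\begin{equation}\label{terms}
\begin{aligned}
\LT_1&=\chi\psi_--\chi M_{-+}M^{-1}\psi_+,&
\LT_3&=\wt\psi_+M^{-1}\psi_+,\\
\LT_2&=\wt\psi_-\wt\chi-\wt\psi_+M^{-1}M_{+-}\wt\chi,&
\LT_4&=-\chi\bigl(M_{--}-M_{-+}M^{-1}M_{+-}\bigr)\wt\chi .
\end{aligned}
\end{equation}
Together with $\LT_0$, these terms add up to (\ref{rank}). So Proposition
\ref{Prop:limit} gives (\ref{limit}).

The substitution in Theorem \ref{Th:main} fixes $\LT_0$. In (\ref{terms}) it
exchanges $\psi_\pm$ with $\wt\psi_\pm^\top$ and $\chi$ with $\wt\chi^\top$. As
$(\mu_{i+l})$ is symmetric, it exchanges $\LT_1$ and $\LT_2$ and fixes $\LT_3$ and
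$\LT_4$. The statements on supports hold because $\chi=0$ for $\tau_1\le\rho$ and
$\wt\chi=0$ for $\tau_2\ge0$. Finally, (\ref{geom}) gives
\[
\begin{aligned}
2d(d+c)+(m_1+m_2)(d-c)&=\tfrac a2(\gamma+1)\beta\,d^{3/2}+O(d),\\
\frac{\sqrt{d^{-1}-c^{-1}}}{d+c}&\sim\frac2{a(\gamma+1)\,d^{3/2}},
\end{aligned}
\]
which proves (\ref{beta}).
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ACJvM} M. Adler, S. Chhita, K. Johansson and P. van Moerbeke,
{\em Tacnode GUE-minor processes and double Aztec diamonds}, arXiv:1303.5279.

\bibitem{AJvM1} M. Adler, K. Johansson and P. van Moerbeke, {\em Tilings of
non-convex polygons, skew-Young tableaux and determinantal processes},
Comm. Math. Phys. {\bf 364} (2018), 287--342.

\bibitem{AJvM2} M. Adler, K. Johansson and P. van Moerbeke, {\em Lozenge tilings of
hexagons with cuts and asymptotic fluctuations: a new universality class},
Math. Phys. Anal. Geom. {\bf 21} (2018); arXiv:1706.01055.

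\bibitem{AJvM3} M. Adler, K. Johansson and P. van Moerbeke, {\em A singular
Toeplitz determinant and the discrete tacnode kernel for skew-Aztec rectangles},
Ann. Appl. Probab. {\bf 32} (2022), 1234--1294.

\bibitem{AvM1} M. Adler and P. van Moerbeke, {\em Probability distributions related
to tilings of non-convex polygons}, J. Math. Phys. {\bf 59} (2018), 091418.

\bibitem{AvM2} M. Adler and P. van Moerbeke, {\em Double interlacing in random
tiling models}, arXiv:2302.11398.

\bibitem{AvM3} M. Adler and P. van Moerbeke, {\em Transversal cusp-Airy versus
cusp-Airy for lozenge tilings}, arXiv:2601.19685.

\bibitem{BDS} J. Baik, P. Deift and E. Strahov, {\em Products and ratios of
characteristic polynomials of random Hermitian matrices}, arXiv:math-ph/0304016.

\bibitem{BR} A. Borodin and E. Rains, {\em Eynard--Mehta theorem, Schur process,
and their Pfaffian analogs}, J. Stat. Phys. {\bf 121} (2005), 291--317.

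\bibitem{BS} A. Borodin and E. Strahov, {\em Averages of characteristic polynomials
in random matrix theory}, arXiv:math-ph/0407065.

\bibitem{CLP} H. Cohn, M. Larsen and J. Propp, {\em The shape of a typical boxed
plane partition}, New York J. Math. {\bf 4} (1998), 137--165.

\bibitem{EM} B. Eynard and M. L. Mehta, {\em Matrices coupled in a chain: I.
Eigenvalue correlations}, J. Phys. A {\bf 31} (1998), 4449--4456.

\bibitem{Jo} K. Johansson, {\em Non-intersecting paths, random tilings and random
matrices}, Probab. Theory Related Fields {\bf 123} (2002), 225--280.

\bibitem{JN} K. Johansson and E. Nordenstam, {\em Eigenvalues of GUE minors},
Electron. J. Probab. {\bf 11} (2006), 1342--1371.

\bibitem{Kast} P. W. Kasteleyn, {\em Graph theory and crystal physics}, in: Graph
Theory and Theoretical Physics, Academic Press, 1967, 43--110.

\bibitem{Ken} R. Kenyon, {\em Local statistics of lattice dimers}, Ann. Inst.
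H. Poincar\'e Probab. Statist. {\bf 33} (1997), 591--618.

\bibitem{OR} A. Okounkov and N. Reshetikhin, {\em The birth of a random matrix},
Mosc. Math. J. {\bf 6} (2006), 553--566.

\bibitem{Pet} L. Petrov, {\em Asymptotics of random lozenge tilings via
Gelfand--Tsetlin schemes}, arXiv:1202.3901.

\end{thebibliography}
\end{document}
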